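\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EG}{{\sf EG}}
\newcommand{\Red}{{\sf Red}}
\newcommand{\NE}{{\sf NE}}
\newcommand{\SW}{{\sf SW}}

\begin{document}
\pagestyle{plain}
\title{Reduced words, sorting, and the Edelman-Greene statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Edelman-Greene statistic} of a permutation counts the increasing tableaux that spell one of its reduced words. C.~Monical-B.~Pankow-A.~Yong showed that it is at least $2^{\alpha n}$ for a typical permutation in $S_n$. We give a short proof of the stronger bound $2^{\alpha n^2}$, which is sharp up to the value of $\alpha$. The idea is that bubble sort never increases the statistic, and that a partly sorted random permutation has too many reduced words to be accounted for by few tableaux.
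\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Edelman-Greene statistic}
Write $\ell(w)$ for the number of inversions of $w\in S_n$, and $s_i$ for the transposition $(i,i+1)$. Let $\Red(w)$ be the set of \emph{reduced words} $w=s_{i_1}\cdots s_{i_{\ell(w)}}$. An \emph{EG tableau} for $w$ is a filling of a Young diagram such that
\begin{itemize}
\item the entries strictly increase along rows and down columns, and
\item reading down each column, from the rightmost column to the leftmost, lists the indices of a reduced word for $w$.
\end{itemize}
Let $a_{w,\lambda}$ be the number of these tableaux of shape $\lambda$. The \emph{Edelman-Greene statistic} of S.~Billey-B.~Pawlowski \cite{BP} is their total number,
\[\EG(w)=\sum_{\lambda}a_{w,\lambda}.\]

All probabilities below refer to the uniform distribution on $S_n$. B.~Pawlowski \cite[Theorem~3.2.7]{Pawlowski} proved that ${\mathbb E}[\EG]$ grows at least exponentially. The main theorem of C.~Monical-B.~Pankow-A.~Yong says that such growth is typical:

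\begin{theorem}[\cite{MPY}]
\label{thm:MPY}
For each $0<\gamma<\frac12$ there is an $\alpha>0$ such that
${\mathbb P}(\EG(w)\geq 2^{\alpha n})\geq 1-n^{-2\gamma}$ for all large $n$.
\end{theorem}

We give a simpler proof, which also yields more. Our main result (Theorem~\ref{thm:main}) replaces $2^{\alpha n}$ by $2^{\alpha n^2}$, and $n^{-2\gamma}$ by $e^{-\beta n}$, for absolute constants $\alpha,\beta>0$. The exponent $n^2$ cannot be improved. Indeed, column $c$ of an EG tableau is a subset of $\{c,\ldots,n-1\}$, so
\begin{equation}
\label{eqn:upper}
\EG(w)\leq 2^{\binom n2} \text{ \ for every $w\in S_n$.}
\end{equation}
In particular, we obtain:

\begin{theorem}[Average growth]
\label{thm:average}
$\log {\mathbb E}[\EG]=\Theta(n^2)$.
\end{theorem}

\subsection{Transition versus sorting}
The \emph{transition tree} of A.~Lascoux-M.-P.~Sch\"utzenberger \cite{LS} has $\EG(w)$ leaves. The proof of Theorem~\ref{thm:MPY} in \cite{MPY}, which is the only earlier one we know, follows the number of $2143$ patterns down this tree. An analysis with ten cases shows that the number cannot drop at a node with one child. At any other node it drops by $O(n^3)$. A variance estimate of S.~Janson-B.~Nakamura-D.~Zeilberger \cite{JNZ} then shows that, typically, every path from the root to a leaf branches $\Omega(n)$ times.

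We use neither transition nor patterns. Instead, we sort $w$ by bubble sort passes in alternating directions, and stop a little before the end. There are three steps.
\begin{itemize}
\item A pass does not increase $\EG$ (Proposition~\ref{prop:pass}).
\item Two opposite passes remove one point from each nonempty off-diagonal corner of the permutation matrix (Lemma~\ref{lemma:corner}). So a typical $w$ is squeezed into a band of width $O(d)$ while it still has many more than $d^2$ inversions.
\item Any permutation of the latter kind has large $\EG$ (Lemma~\ref{lemma:band}).
\end{itemize}
The third step uses a wiring diagram due to G.~Panova \cite{Panova}. We prove all three steps in full, from the classical facts listed in Section~\ref{sec:prelim}. Other related work is discussed in Section~\ref{sec:remarks}.

\section{The cocktail shaker algorithm}

\subsection{Preliminaries}
\label{sec:prelim}
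Let $f^{\lambda}$ be the number of standard Young tableaux of shape $\lambda$. P.~Edelman-C.~Greene \cite{EG} proved that $\#\Red(w)=\sum_{\lambda}a_{w,\lambda}f^{\lambda}$. Since $\sum_{|\lambda|=\ell}(f^{\lambda})^2=\ell!$, this gives
\begin{equation}
\label{eqn:count}
\#\Red(w)\leq \EG(w)\sqrt{\ell(w)!}.
\end{equation}

Their correspondence also identifies $\EG(w)$ with the number of classes of $\Red(w)$ under the \emph{Coxeter-Knuth moves} \cite[Theorem~6.24]{EG}; see also \cite[Section~3.1]{HY}. These act on three consecutive indices by $acb\leftrightarrow cab$ and $bac\leftrightarrow bca$ for $a<b<c$, and by $a(a+1)a\leftrightarrow (a+1)a(a+1)$. The substitution $i\mapsto n-i$ preserves this list of moves. Hence, with $w_0=n\ n-1\ \cdots\ 1$,
\begin{equation}
\label{eqn:mirror}
\EG(w_0ww_0)=\EG(w).
\end{equation}

Lastly, fix $A,B\subseteq\{1,\ldots,n\}$. The random variable $X=\#\{a\in A: w(a)\in B\}$ is hypergeometric, with mean $\#A\cdot\#B/n$. W.~Hoeffding's inequality for sampling without replacement \cite[Theorems~1 and~4]{Hoeffding} gives
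\begin{equation}
\label{eqn:hoeffding}
{\mathbb P}(|X-{\mathbb E}[X]|\geq x)\leq 2e^{-2x^2/n} \text{ \ for all $x>0$.}
\end{equation}

\subsection{Description of the passes}
To \emph{compare at $i$} in a sequence of $n$ numbers is to swap the entries in positions $i$ and $i+1$ if the left one is larger. For a permutation $w$, such a swap produces $ws_i$ and removes one inversion. The \emph{forward pass} compares at $1,2,\ldots,n-1$, in this order. The \emph{backward pass} compares at $n-1,\ldots,2,1$. Let ${\sf C}(w)$ be the result of a forward pass followed by a backward pass. Iterating ${\sf C}$ is known as \emph{cocktail shaker sort} \cite[Section~5.2.2]{Knuth}.

\begin{proposition}
\label{prop:pass}
If $v$ is obtained from $w$ by either pass, then $\EG(v)\leq \EG(w)$.
\end{proposition}
\begin{proof}
Conjugation by $w_0$ interchanges the two passes, so by (\ref{eqn:mirror}) we may assume that the pass is backward. For a permutation $u$, let
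\[I(u)=\{i: u(i)>u(j) \text{ for some $j>i$}\},\]
and write $I(w)=\{i_1<\cdots<i_m\}$. We show that attaching $i_1,\ldots,i_m$ as a new leftmost column turns each EG tableau for $v$ into one for $w$. This map is clearly injective.

Just before the comparison at $i$, position $i$ holds $w(i)$ and position $i+1$ holds the least of $w(i+1),\ldots,w(n)$. So a swap occurs exactly when $i\in I(w)$, and
\begin{equation}
\label{eqn:factor}
w=vs_{i_1}\cdots s_{i_m}, \qquad \ell(w)=\ell(v)+m.
\end{equation}
If no swap occurs at $i$, that least entry stays in position $i+1$, whence $i+1\notin I(v)$. Also $1\notin I(v)$, because $v(1)=1$. Therefore
\begin{equation}
\label{eqn:shift}
I(v)\subseteq\{i_1+1,\ldots,i_m+1\}.
\end{equation}

Let $T$ be an EG tableau for $v$, with leftmost column $j_1<\cdots<j_p$. Then a reduced word for $v$ ends in $s_{j_1}\cdots s_{j_p}$. Thus each of the swaps at $j_p,\ldots,j_1$, applied to $v$ in this order, removes an inversion. Those made before the swap at $j_r$ involve only positions to the right of $j_r$. So the swap at $j_r$ exchanges $v(j_r)$ with a smaller entry that began on its right, and $j_r\in I(v)$.

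Now (\ref{eqn:shift}) gives $p\leq m$ and $i_r<j_r$ for $1\leq r\leq p$. Hence attaching the new column to $T$ gives an increasing tableau. By (\ref{eqn:factor}), it spells a reduced word for $w$.
\end{proof}

\begin{example}
If $w=31524$, then $I(w)=\{1,3\}$ and the backward pass gives $v=13254=s_2s_4$. The injection is
\[
\begin{matrix}2\\4\end{matrix}\ \ \mapsto\ \ \begin{matrix}1&2\\3&4\end{matrix}
\qquad\text{ and }\qquad
\begin{matrix}2&4\end{matrix}\ \ \mapsto\ \ \begin{matrix}1&2&4\\3&&\end{matrix}
\]
\qed
\end{example}

For $1\leq i\leq j<n$, define the \emph{corner counts}
\[\NE_w(i,j)=\#\{a\leq i: w(a)>j\}, \qquad \SW_w(i,j)=\#\{a>j: w(a)\leq i\}.\]

\begin{lemma}
\label{lemma:corner}
Passing from $w$ to ${\sf C}(w)$ replaces each corner count $x$ by $\max(x-1,0)$.
\end{lemma}
\begin{proof}
We use the standard zero-one technique \cite[Section~5.3.4]{Knuth}. Fix $t$, and replace each entry of $w$ by $0$ if it is at most $t$, and by $1$ otherwise. This replacement commutes with every comparison. If the resulting word is $0^t1^{n-t}$, then ${\sf C}$ fixes it. Otherwise it has the form $0^p\,1\,U\,0\,1^q$ for some word $U$, and the two passes act by
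\[0^p\,1\,U\,0\,1^q\ \longmapsto\ 0^p\,U\,0\,1^{q+1}\ \longmapsto\ 0^p\,0\,U\,1\,1^{q}.\]
So ${\sf C}$ exchanges the first $1$, which is in a position $\leq t$, with the last $0$, which is in a position $>t$.

Consequently, for $i\leq t$, the number of $1$'s in positions $\leq i$ drops by one if it is positive, and otherwise stays zero. For $j\geq t$, the same holds for the number of $0$'s in positions $>j$. Take $t=j$ for $\NE_w(i,j)$, and $t=i$ for $\SW_w(i,j)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:MPY} and~\ref{thm:average}}

\subsection{The typical size of $\EG(w)$}

\begin{lemma}
\label{lemma:band}
Let $d$ be a positive integer. Suppose $v\in S_n$ has $\ell$ inversions and $|v(i)-i|\leq d$ for all $i$. Then
\[\EG(v)\geq \frac{\sqrt{\ell!}}{(2d)^{\ell}}\geq \left(\frac{\ell}{4ed^2}\right)^{\ell/2}.\]
\end{lemma}
\begin{proof}
We use the hook wiring diagram of \cite[Section~2]{Panova}; see Figure~\ref{fig:wires}. Work in matrix coordinates. For each $i$, draw a wire labelled $v(i)$ that arrives from the far west along row $i$, turns at $(i,v(i))$, and leaves to the far north. The wires from rows $i<i'$ meet if and only if $v(i)>v(i')$. In that case they cross once, at $(i,v(i'))$, and
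\[-d\leq v(i')-i'<v(i')-i<v(i)-i\leq d.\]
So if $\ell_t$ is the number of crossings on the diagonal $\{(x,y):y-x=t\}$, then $\sum_{|t|<d}\ell_t=\ell$.

Every wire meets every diagonal exactly once. Reading the labels along the diagonal from northwest to southeast gives $v$ for $t\ll 0$, and the identity for $t\gg 0$. As $t$ increases past an integer, the reading changes by $\ell_t$ swaps of disjoint adjacent pairs. These can be made in any of $\ell_t!$ orders. There are $\ell$ swaps in all, so each choice of orders, read backwards, is a different reduced word for $v$. By the multinomial theorem,
\[\#\Red(v)\geq \prod_{|t|<d}\ell_t!\geq \frac{\ell!}{(2d)^{\ell}}.\]
Now apply (\ref{eqn:count}) and $\ell!\geq(\ell/e)^{\ell}$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.6]
\foreach \row/\col in {1/3,2/1,3/5,4/2,5/4}{
  \draw[thick] (0,-\row) -- (\col,-\row) -- (\col,0);
  \fill (\col,-\row) circle (.13);
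  \node[left] at (0,-\row) {$\col$};
  \node[above] at (\col,0) {$\col$};
}
\draw[dashed,gray] (0.3,-1.3) -- (4.5,-5.5);
\draw[dashed,gray] (0.3,-0.3) -- (5.5,-5.5);
\draw[dashed,gray] (1.3,-0.3) -- (5.5,-4.5);
\end{tikzpicture}
\caption{The wires for $31524$. Sweeping across the dashed diagonals $t=-1,0,1$ gives $31524\to 31254\to 13254\to 12345$.}
\label{fig:wires}
\end{figure}

Theorem~\ref{thm:MPY} is immediate from the next statement. So is Theorem~\ref{thm:average}, given (\ref{eqn:upper}).

\begin{theorem}
\label{thm:main}
There are absolute constants $\alpha,\beta>0$ such that, for all large $n$,
\[{\mathbb P}\left(\EG(w)\geq 2^{\alpha n^2}\right)\geq 1-e^{-\beta n}.\]
\end{theorem}
\begin{proof}
Let $n\geq 10^6$, and set
\[d=\left\lfloor \frac{n}{10^6}\right\rfloor, \qquad k=\left\lfloor \frac n4-\frac{2d}{5}\right\rfloor.\]
Both $\NE_w(i,j)$ and $\SW_w(i,j)$ have mean $i(n-j)/n$. Call $w$ \emph{good} if every corner count is within $d/20$ of its mean. There are fewer than $n^2$ corner counts, so (\ref{eqn:hoeffding}) gives
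\begin{equation}
\label{eqn:good}
{\mathbb P}(\text{$w$ is not good})\leq 2n^2e^{-d^2/(200n)}.
\end{equation}
Fix a good $w$ and let $v={\sf C}^k(w)$. By Lemma~\ref{lemma:corner}, each corner count $x$ of $w$ becomes $\max(x-k,0)$ in $v$.

\smallskip
\noindent\emph{$v$ lies in a narrow band:} Suppose $j=i+d<n$. Then $i(n-j)\leq (n-d)^2/4$. So the integers $\NE_w(i,j)$ and $\SW_w(i,j)$ are at most
\[\frac n4-\frac d2+\frac{d^2}{4n}+\frac{d}{20}\leq \frac n4-\frac{2d}{5},\]
and hence at most $k$. Therefore $\NE_v(i,j)=\SW_v(i,j)=0$, which forces $v(i)\leq i+d$ and $v^{-1}(i)\leq i+d$. These two inequalities are trivial when $i+d\geq n$. Thus $|v(i)-i|\leq d$ for all $i$.

\smallskip
\noindent\emph{$v$ has many inversions:} At least $1000d$ integers $j$ satisfy $|j-n/2|\leq 500d$. For each of them,
\[\frac{j(n-j)}{n}=\frac n4-\frac{(j-n/2)^2}{n}\geq \frac n4-\frac d4,\]
and so
\[\NE_v(j,j)\geq \frac n4-\frac d4-\frac d{20}-k\geq \frac{d}{10}.\]
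Only a swap at $j$ moves an entry into the first $j$ positions, and it moves just one. Hence $s_j$ occurs at least $\NE_v(j,j)$ times in any reduced word for $v$. Summing over $j$ gives $\ell(v)\geq 100d^2$.

\smallskip
By Proposition~\ref{prop:pass} and Lemma~\ref{lemma:band}, every good $w$ satisfies
\[\EG(w)\geq \EG(v)\geq (25/e)^{\ell(v)/2}\geq 3^{100d^2}.\]
Since $d\sim n/10^6$, this and (\ref{eqn:good}) prove the theorem with $\alpha=10^{-10}$ and $\beta=10^{-15}$.
\end{proof}

\subsection{Remarks}
\label{sec:remarks}
Several of our ingredients have close precedents. Using backward passes alone, the proof of Proposition~\ref{prop:pass} builds, column by column, an EG tableau whose shape is the sorted Lehmer code of $w$. This is one of the two extreme shapes found by R.~P.~Stanley \cite[Theorem~4.1]{Stanley}, and the proposition may be regarded as a single step of that greedy construction. A deeper monotonicity property of $\EG$, under pattern containment, is proved in \cite[Theorem~1.1]{BP} using Specht modules; we do not need it.

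The diagonal sweep in Lemma~\ref{lemma:band} is how G.~Panova \cite{Panova} proved G.~Strang's conjecture on factoring banded permutations. The bound $f^{\lambda}\leq\sqrt{|\lambda|!}$ is a familiar tool for estimating multiplicities; compare I.~Pak-G.~Panova-D.~Yeliussizov \cite{PPY}. The inequality $\ell(v)\geq\sum_j\NE_v(j,j)$ is a form of one due to P.~Diaconis-R.~L.~Graham \cite{DG}. For limit shapes of random permutations after linearly many sorting passes, see C.~Defant \cite{Defant}.

We chose our constants for ease of checking and have not tried to optimize them. Whatever the best constants are, Theorem~\ref{thm:main} and (\ref{eqn:upper}) show that the transition tree has $2^{\Theta(n^2)}$ leaves, both typically and in the worst case. Moreover, every EG tableau for $w\in S_n$ fits in an $n\times n$ square, so at most $4^n$ shapes occur. Hence a typical $w$ has a single coefficient $a_{w,\lambda}\geq 2^{\alpha n^2-2n}$.

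\end{document}
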